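\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=2em,noitemsep}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\address}{\texttt{address}}
\newcommand{\result}{\texttt{result}}
\newcommand{\res}{\texttt{res}}
\newcommand{\life}{\texttt{life}}
\newcommand{\adr}{\texttt{adr}}
\newcommand{\mem}{\texttt{mem}}
\newcommand{\steps}[1]{\begin{center}\fbox{\begin{minipage}{.9\linewidth}
\begin{enumerate}[label=\arabic*.)]#1\end{enumerate}\end{minipage}}\end{center}}

\begin{document}
\title{Note on the optimal depth of QRAM-style data access}
\author{Claude}
\date{Autonomous unpublished manuscript}
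\maketitle

\begin{abstract}
  We determine the depth, over one- and two-qubit gates, of the operation
  $$
  \sum_{y=0}^{N-1}\ket y\bra y\otimes U^y_{\text{result},\text{memory}_y},
  \qquad N=2^n,
  $$
  where the result register has $m$ qubits and the controlled $U^z$ are black boxes of
  depth~$D$. One call to each box allows depth $D+2n+2\log m+O(\sqrt n)$, and neither
  coefficient~$2$ can be lowered. On $W$ qubits, of which only one is a clean ancilla, we obtain
  depth $O(n+\log m+D(1+mN/W))$, which is optimal for every $W$ when $D\ge\log m$.
  For QRAM itself, the optimal depth is $2n+\log m\pm O(\log n)$, and depth $O(n+\log m)$ needs
  no ancillas at all.
  \par\medskip
  \textbf{Keywords:} Quantum circuits, QRAM, circuit depth, borrowed qubits, lower bounds.
\end{abstract}

\section{Introduction}
Many quantum algorithms read their input at a superposition of addresses, and their running time
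depends on how fast this can be done. Let $N=2^n$. Consider an $n$-qubit register $\address$, an
$m$-qubit register $\result$, and, for every $z\in\{0,1\}^n$, a register $\mem_z$ of $k_z\ge0$
qubits together with a unitary $U^z$ on $\result$ and $\mem_z$. The \textit{access operation} is
\begin{equation}\label{eq:S}
  S:=\sum_{y=0}^{N-1}\ket y\bra y\otimes U^y .
\end{equation}
Its best-known instance is Quantum Random Access Memory (QRAM)~\cite{GLM}, where $\mem_z$ holds an
$m$-bit word $\mu_z$, possibly in superposition:
\begin{equation}\label{eq:Q}
  Q\colon\ \ket y\ket r\ket{\mu_0,\dots,\mu_{N-1}}\mapsto
  \ket y\ket{r\oplus\mu_y}\ket{\mu_0,\dots,\mu_{N-1}} .
\end{equation}

Carstens and Theis~\cite{CT} realize $S$ in depth $D+O(n+\sqrt m)$ with $O(mN)$ clean ancillas,
where $D$ bounds the depth of the controlled $U^z$. With that many ancillas, an overhead of
$O(n+\log m)$ is now known: see \cite{ZLY} for product unitaries, or expand the fan-out gates in
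the selection circuit of~\cite{Cao}. For $Q$ with $m=1$, an explicit count in~\cite{vACGN} gives
$10n$ layers of CNOT and Toffoli gates with $2N-3$ ancillas. The usual light-cone argument gives a
lower bound of only about~$n$.

Circuits with fewer ancillas have been slower. Trying the addresses one after the other takes
depth $O(DN)$ with about $n$ clean ancillas~\cite{CMNRS,ZY}. If the $U^z$ are Pauli strings, depth
$O(mN\log(a)/a)$ is possible with $a$ clean ancillas, for $\Omega(n+m)\le a\le O(mN)$
\cite[Theorem~4]{ZY}. The swap network of~\cite{LKS} gives $Q$ without ancillas in depth
$O(n(n+\log m))$; this drops to $O(n)$ if unbounded fan-out counts as one gate~\cite{Gokhale}.

\medskip
In this note we find the leading constants, and we remove the need for clean workspace.
\begin{enumerate}[label=(\alph*)]
\item With the resources of~\cite{CT}, namely $O(mN)$ clean ancillas and one call to each
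  controlled $U^z$, the operation $S$ can be realized in depth
  \[ D+2n+2\log m+O(\sqrt n). \]
  Every black-box circuit with one call per address has depth at least
  $D+2n+2\log m-2\log n-6$, unless its overhead over $D$ is at least $N/2$
  (Propositions \ref{p:fast} and~\ref{p:lb-once}).
\item Suppose there are $W$ qubits in total, memory included, and one of them is a clean ancilla.
  Then $S$ can be realized in depth
  \[ O\bigl(n+\log m+D\,(1+mN/W)\bigr). \]
  Black-box circuits need depth $\Omega(n+D(1+mN/W))$ even if all ancillas are clean, and for
  $n\ge2$ they cannot do without a clean ancilla (Propositions \ref{p:one} and~\ref{p:lb-width}).
\item With any number $a\ge0$ of clean ancillas, $Q$ can be realized with $O(mN)$ gates in depth
  \[ 2n+\log m+O\Bigl(\log n+\log\bigl(1+\tfrac{mN}{a+1}\bigr)\Bigr). \]
  Depth $2n+\log m-\log n-O(1)$ is necessary, even with bounded error, unlimited ancillas and
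  an arbitrary encoding of the memory (Propositions \ref{p:qram} and~\ref{p:lb-qram}).
\end{enumerate}

If the memory has $\Omega(mN)$ qubits, then by (b) a single ancilla replaces the $\Theta(mN)$
ancillas of the earlier circuits, at the cost of a constant factor in depth. The two bounds in (b)
match if $D\ge\log m$. That inequality holds, by a light-cone argument, as soon as the calls
consist of two-qubit gates and some $U^z$ acts nontrivially on every result qubit. In~(c), taking
$a=0$ gives depth $O(n+\log m)$, and taking $a=\lceil mN/n\rceil$ gives the optimum up to an
additive $O(\log\log N)$. The black-box lower bounds do not apply to circuits that exploit a
hard-coded table; for those, see~\cite{NZ}.

\medskip
The first circuit keeps the Down--Run--Up scheme of~\cite{CT} and replaces its routing. The others
use three known ideas: cancelling the contents of borrowed qubits by
repetition~\cite{Barenco,LKS}; pipelined bucket-brigade routing, which tolerates routers in an
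unknown state~\cite{HLGJ}; and conditionally clean ancillas~\cite{NZS,KG}, which were applied to
address prefixes in~\cite{NZ}. The lower bounds in (a) and (c) combine light cones from both ends
of the circuit with no-cloning and with Nayak's bound~\cite{Nayak}, respectively.

\section{Description of the fast circuit}\label{s:fast}
\subsubsection*{Some notation}
We assume $n,m\ge1$. Logarithms are to base~$2$, and $O(\log t)$ stands for $O(\log(t+1))$. An
address is written $y=y_1\cdots y_n$, the empty string is $\varepsilon$, and $[\,\cdot\,]$ is the
truth value of a condition. Sums of bits are taken modulo~$2$.

A circuit is a sequence of layers of one- and two-qubit unitary gates on disjoint wires. Any two
wires may interact. Toffoli and Fredkin gates abbreviate exact circuits of constant size. A
\textit{clean} ancilla starts and ends in $\ket0$. A \textit{borrowed} qubit starts in an arbitrary
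state, and the circuit as a whole acts on it as the identity.

A \textit{call} to $z$ applies $\ket0\bra0\otimes\Id+\ket1\bra1\otimes U^z$, or its inverse, to
one control wire, $m$ target wires and $k_z$ memory wires. It occupies these wires for $D\ge1$
consecutive layers. A \textit{black-box circuit} for $S$ is a fixed arrangement of gates and calls
that realizes \eqref{eq:S} exactly for every choice of the~$U^z$.

\subsubsection*{Overview}
Routing through a binary tree costs several layers per level, since Fredkin gates are not
two-qubit gates. Copying a bit costs only one layer per level: by \textit{doubling} with CNOTs, we
get $M$ copies in depth $\lceil\log M\rceil$. We therefore copy the result register blindly
through about $\sqrt n$ levels at a time, and only then consult the address. This leaves copies
along the addressed path. A second wave, following closely behind the first, erases them.

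\subsection{Down--Run--Up}
\subsubsection{Decoding the address}
An \textit{$(\ell,M)$-decoder} writes $M$ copies of each of the $2^\ell$ bits
$[y_1\cdots y_\ell=x]$ onto clean wires. It may leave other functions of $y$ on its work wires.
There is such a decoder with $O(M2^\ell)$ gates and ancillas and depth
\begin{equation}\label{eq:dec}
  \ell+\log M+O(\log\ell).
\end{equation}
Indeed, let $M=1$. The case $\ell=1$ is trivial. For $\ell>1$, decode the two halves of the string
in parallel, double each output until there is one copy for every output of the other half, and
apply $2^\ell$ Toffoli gates in parallel. This level of the recursion adds $O(2^\ell)$ gates and
$\lceil\ell/2\rceil+O(1)$ layers, so the depth is $\ell+O(\log\ell)$. For $M>1$, double the
outputs.

\subsubsection{The ``Down'' phase}
Put $b:=\lceil\sqrt n\,\rceil$, $L:=\lceil n/b\rceil$ and $\ell_j:=\min(jb,n)$. The nodes of
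\textit{stage} $j\in\{0,\dots,L\}$ are the bit-strings of length $\ell_j$. The children of a node
are its extensions in the next stage. Every node $x$ has an $m$-qubit register $\res_x$, where
$\res_\varepsilon$ is $\result$ and the others are clean.

We make $L$ copies of the address and run an $(\ell_j,2m+1)$-decoder on the $j$th copy. For each
node $x\ne\varepsilon$, this provides $2m+1$ copies of $\life_x:=[x\text{ is a prefix of }y]$.

For a non-leaf node $x$ and $i\in\{1,\dots,m\}$, the gadget $C(x,i)$ is the following.
\steps{
\item Copy $\res_x[i]$ to a private clean wire, and double that wire until there is one copy for
  each child of~$x$.
\item For all children $x'$ in parallel: controlled on the copy made for $x'$ and on a private copy
  of $\life_{x'}$, flip $\res_{x'}[i]$.
\item Undo step 1.
}
A \textit{wave} is the product of all the gadgets, in the order of increasing stage. After the
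decoders, the ``Down'' phase applies a wave, Hadamard gates on all $\res$-qubits, a second wave
with its own private wires, and the Hadamard gates again.

Fix a basis state $\ket y$ of the address, and let $x_0,\dots,x_L$ be the nodes that are prefixes
of~$y$. Gadgets at other nodes do nothing. So a wave applies bitwise CNOTs from $\res_{x_j}$ to
$\res_{x_{j+1}}$, for $j=0,\dots,L-1$ in this order. The Hadamard gates exchange control and target
of each CNOT in the second wave. Hence the registers on the path evolve as
\begin{equation}\label{eq:move}
  \ket{r,0,\dots,0}\ \longmapsto\ \ket{r,r,\dots,r}\ \longmapsto\ \ket{0,\dots,0,r}.
\end{equation}
All other ancillas end in a basis state that depends only on~$y$.

\subsubsection{Resource analysis}
The parts just described can overlap in time. Starting at a layer $t_0$, cut time into
\textit{slots} $0,1,2,\dots$ of $\beta=b+O(1)$ layers, where $\beta\ge b$ is large enough for
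steps 1 and~2 of a gadget. For nodes of stage $j$, use this schedule:
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
  slot & $j$ & $j+1$ & $j+2$ & $j+4$ & $j+5$ & $j+6$\\\hline
  action & wave 1, & wave 1, & Hadamard & wave 2, & wave 2, & Hadamard\\
         & steps 1, 2 & step 3 & on $\res_x$ & steps 1, 2 & step 3 & on $\res_x$
\end{tabular}
\end{center}
Leaves only perform the Hadamard gates. Apart from the slots listed, a register $\res_x$ of
stage~$j$ is touched only by the gadgets of its parent, in slots $j-1$ and $j+3$. So no gates
collide, and every wire sees its gates in the same order as in the sequential description. The
unitary is therefore the same.

By \eqref{eq:dec}, the $\life$-bits of stage $j$ are ready after $jb+\log m+O(\log n)$ layers.
They are first needed in slot $j-1$, so we may take $t_0=b+\log m+O(\log n)$. The depth of the
``Down'' phase is
\[
  t_0+(L+7)\beta\ \le\ t_0+(n/b+8)(b+O(1))\ =\ n+\log m+O(\sqrt n).
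\]
There are fewer than $2N$ nodes, and each accounts for $O(m)$ gates and ancillas.

\subsubsection{The ``Run'' and ``Up'' phases}
The ``Run'' phase calls all $z$ at once, with the remaining copy of $\life_z$ as control and
$\res_z$ as target. The ``Up'' phase is the inverse of the ``Down'' phase.

\subsection{The effect}
On address $y$, the ``Down'' phase moves the state of $\result$ to $\res_y$, by \eqref{eq:move}.
Only the call to $y$ is active. The ``Up'' phase moves the new state back and clears the ancillas.
This proves:

\begin{proposition}\label{p:fast}
  There is a black-box circuit for $S$ of depth $D+2n+2\log m+O(\sqrt n)$ that calls each $z$
  once and uses $O(mN)$ further gates and $O(mN)$ clean ancillas.
\end{proposition}

\section{Description of the QRAM circuits}\label{s:qram}
\subsubsection*{Overview}
We first realize $Q$ without ancillas, by letting each part of the memory borrow the other parts.
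Then we spend clean ancillas to approach the optimal constants.

Two standard tools are needed. The first is \textit{fan-out} without ancillas. The doubling
network on $M$ wires is a linear bijection taking $(1,0,\dots,0)$ to $(1,\dots,1)$. Running it
backwards, adding a bit to the first wire, and running it forwards thus adds that bit to all $M$
wires, with $O(M)$ gates in depth $O(\log M)$. Exchanging control and target in every CNOT gives a
\textit{parity} circuit, which adds the sum of the $M$ wires to one wire.

The second is \textit{toggling}. Suppose circuit $A$ adds $\alpha$ to a borrowed register $u$, and
circuit $B$ adds $\varphi(u)$ to a target, where $\varphi$ is linear over $\mathbb F_2$. Both
$\alpha$ and $\varphi$ may depend on further wires, which the two circuits leave unchanged. Then
the sequence $B,A,B,A$ restores $u$ and adds $\varphi(u)+\varphi(u+\alpha)=\varphi(\alpha)$ to the
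target.

\subsection{QRAM without ancillas}
\subsubsection{Matrix--vector products}\label{s:mv}
Let $(\mu_{z,i})$ be a rectangular array of $M$ qubits, and let $t$ and $s$ be registers indexed
by its rows and columns. We want to add $\sum_z t_z\mu_{z,i}$ to $s_i$ for all~$i$.

Borrow two arrays $u,v$ of the same shape. Fan-outs add $t_z$ to $u_{z,i}$, parallel Toffoli gates
add $u_{z,i}\mu_{z,i}$ to $v_{z,i}$, and parities add $\sum_z v_{z,i}$ to $s_i$. Toggling $u$ gives
a circuit that adds $t_z\mu_{z,i}$ to $v_{z,i}$. Toggling $v$ then gives the product.

The borrowed qubits can come from the array itself. If $M\ge9$, cut its longer side to get at most
five subarrays with at most $M/3$ entries each. Treat them in turn, borrowing from the rest of the
array. If $M<9$, use $M$ Toffoli gates directly. So the product takes $O(M)$ gates, depth
$O(\log M)$, and no ancillas.

\subsubsection{Marking the addressed position}
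Next, given qubits $t_z$ for $z\in\{0,1\}^n$, we want to add a bit $f$ to $t_y$. Here $f$ is a
product of at most two literals on other wires.

Give each string $x$ of length $\ell<n$ the wires $\adr_x[j]$, $\ell<j\le n$. Let
$\adr_\varepsilon$ be the address register, and borrow the others. Their number is
$\sum_{\ell=1}^{n-1}(n-\ell)2^\ell<2N$. For $\ell+2\le j\le n$, the \textit{switch} $G(x,j)$
exchanges $\adr_x[j]$ with $\adr_{xc}[j]$, where $c$ is the current value of $\adr_x[\ell+1]$. It
consists of two Fredkin gates and two $X$ gates.
\steps{
\item Apply all switches, $G(x,j)$ at time step $|x|+j$.
\item For $\ell=n-1,\dots,0$, and for all $x$ of length $\ell$ in parallel: controlled on
  $\adr_x[\ell+1]$, exchange $t_{x00\cdots0}$ and $t_{x10\cdots0}$.
\item Add $f$ to $t_{0\cdots0}$.
\item Undo steps 2 and 1.
}
Consider a wire $\adr_x[j]$ with $|x|=\ell$ during step~1. The parent of $x$, if there is one,
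touches it only at time $\ell+j-1$. The node $x$ touches it at time $\ell+j$ if $j>\ell+1$, and at
the distinct times $2\ell+2,\dots,\ell+n$ if $j=\ell+1$. So simultaneous switches are disjoint,
and step~1 has the same effect as executing the switches level by level.

By induction on $\ell$, the node $x=y_1\cdots y_\ell$ receives $y_{\ell+1},\dots,y_n$ and keeps
$y_{\ell+1}$ in $\adr_x[\ell+1]$, whatever the borrowed wires held before. Thus iteration $\ell$
of step~2 brings the original content of $t_y$ to position $y_1\cdots y_\ell0\cdots0$, and step~3
adds $f$ to it. No $t_z$ controls an exchange, so step~4 returns everything to its place. The
circuit has $O(N)$ gates and depth $O(n)$.

\subsubsection{Reading and swapping}
Toggling $t$, with marking as $A$ and the matrix--vector product as $B$, adds $f\mu_y$ to
$\result$. This borrows fewer than $3N$ qubits.

For $n\ge2$, apply this to each quarter of the memory in turn. The last $n-2$ address bits serve
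as the address, and $f$ tests the first two. (If $n=2$, marking consists of step~3 alone.) A
quarter needs at most $3N/4$ borrowed qubits, which the other three quarters supply. For $n=1$,
treat the two words in the same way, each borrowing one qubit from the other.

Conjugating $Q$ by Hadamard gates on $\result$ and the whole memory gives the operation $Q'$ that
adds $\result$ to $\mem_y$. The product $QQ'Q$ is the \textit{addressed swap}, which exchanges
$\result$ and $\mem_y$. We have shown:

\begin{proposition}\label{p:free}
  Both $Q$ and the addressed swap have circuits with $O(mN)$ gates, depth $O(n+\log m)$, and no
  ancillas, clean or borrowed.
\end{proposition}

\subsection{QRAM with ancillas}
Conjugated by Hadamard gates on $\result$, the operation $Q$ becomes multiplication by
\begin{equation}\label{eq:phase}
  (-1)^{\sum_z[y=z]\sum_i r_i\mu_{z,i}} .
\end{equation}
The terms of this phase can be applied separately, so the data need not be collected in one place.
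Let $g\ge1$ be a power of two; it will control the number of ancillas.

\subsubsection{Long words}
Suppose $m\ge g$. Divide the addresses into groups of size $\min(g,N)$, and the positions
$1,\dots,m$ into $M:=\lceil m/g\rceil$ intervals of length at most $g$. Put
$M':=\lceil\sqrt M\,\rceil$.
\steps{
\item Double $\result$ until every group has a copy, the original being one of them.
\item For all groups and intervals $I$ in parallel, use Section~\ref{s:mv} to write
  $s_{z,I}:=\sum_{i\in I}r_i\mu_{z,i}$ onto a clean wire, for each $z$ in the group.
\item For each $z$, divide the $M$ wires $s_{z,I}$ into at most $M'$ bundles of at most $M'$
  wires. Accumulate the sum of each bundle on one of its wires with a tree of CNOTs.
\item Concurrently with steps 1--3, run an $(n,M')$-decoder.
\item Apply a controlled-$Z$ gate between each bundle sum of $z$ and its own copy of $[y=z]$.
\item Undo steps 1--4.
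}
Step~5 produces the phase \eqref{eq:phase}. Steps 1--3 have depth at most
$n+\frac12\log m+O(\log g)$, and step~4 has depth at most $n+\frac12\log m+O(\log n)$. There are
$O(mN/g)$ ancillas.

\subsubsection{Short words}
Suppose $m<g$. If $N\le g$, Proposition~\ref{p:free} already gives depth $O(\log g)$ without
ancillas. Otherwise write $y=(h,l)$, where $l$ has $\log g$ bits, and group the addresses by their
first part.

Double $l$ and $\result$ until each of the $N/g$ groups has a copy. Group $j$ reads $\mu_{(j,l)}$
into a clean buffer by Proposition~\ref{p:free}. It then writes the inner product of that buffer
with $r$ onto a clean wire by Section~\ref{s:mv}. Concurrently, decode $h$. All this has depth at
most $n+O(\log n+\log g)$. A controlled-$Z$ gate between the $j$th inner product and $[h=j]$, for
every $j$, produces \eqref{eq:phase}, and we uncompute. There are
$O((m+\log g)N/g)=O(mN/\sqrt g)$ ancillas.

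\subsection{The effect}
In all cases we get $Q$ with $O(mN)$ gates, depth at most $2n+\log m+O(\log n+\log g)$, and at
most $c_0mN/\sqrt g$ clean ancillas, for an absolute constant $c_0$. Given $a$, take the least $g$
with $c_0mN/\sqrt g<a+1$.

\begin{proposition}\label{p:qram}
  For every integer $a\ge0$, there is a circuit for $Q$ with at most $a$ clean ancillas, $O(mN)$
  gates, and depth at most $2n+\log m+O\bigl(\log n+\log(1+\frac{mN}{a+1})\bigr)$.
\end{proposition}

\section{Description of the circuit with one clean ancilla}\label{s:one}
\subsubsection*{Overview}
We return to arbitrary $U^z$. \textit{Flagged access} means $S$ controlled by an extra qubit, the
flag. With no address bits, it is a single call. We first build a ``narrow'' circuit, which uses
its own address register as workspace. The ``wide'' circuit runs many narrow circuits side by side
on borrowed qubits. It routes data between them only a constant number of times, however many
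rounds of calls there are. This is why no logarithmic factor multiplies $mN/W$.

\subsection{Clean--Narrow--Wide}
\subsubsection{Cleaning address bits}\label{s:clean}
Write $y=(p,q)$, where $p$ has $d\ge1$ bits. Suppose that, for each $\pi\in\{0,1\}^d$, we have a
circuit of depth at most $T$ for flagged access to the family $(U^{(\pi,q)})_q$, using at most $d$
clean ancillas and possibly some borrowed qubits. We turn these into flagged access to the whole
family, with flag $f$, the same borrowed qubits, and just one clean ancilla~$c$.

Let $C_\pi$ be the circuit for $\pi$, run with $c$ as its flag and with the wires of $p$ in place
of its clean ancillas. Conjugate these wires by $X$ gates so that $\ket\pi$ plays the role of
$\ket{0\cdots0}$. Let $X_\pi$ add $f\cdot[p=\pi]$ to $c$. This takes $O(d)$ gates with one qubit
borrowed from $\result$ \cite[Section~7]{Barenco}. For each $\pi$ in turn, apply
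\begin{equation}\label{eq:clean}
  C_\pi^{-1},\quad X_\pi,\quad C_\pi,\quad X_\pi .
\end{equation}
The subspace $p=\pi$ is invariant under $C_\pi$. By unitarity, so is its orthogonal complement.
On that complement, and also when $f=0$, the gate $X_\pi$ does nothing, and \eqref{eq:clean} is
the identity. When $p=\pi$, $f=1$ and $c=0$, the first operation in \eqref{eq:clean} does nothing,
and the other three apply $U^y$ and restore~$c$.

The total depth is $O(2^d(T+d))$, and the number of calls to each address doubles. Omitting $f$
gives $S$ itself.

\subsubsection{The narrow circuit}
We realize flagged access with one clean ancilla, no borrowed qubits, $O(N)$ gates, at most two
calls per address, and depth
\begin{equation}\label{eq:narrow}
  O\bigl(DmN/(m+n)\bigr).
\end{equation}
For $n<8$, use Section~\ref{s:clean} with $d=n$. For $n\ge8$, let $P$ be the largest power of two
with $P\le n/8$, and $s$ the largest power of two with $s\le\max(1,P/m)$. Write $y=(p,u,v)$ with
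$u\in\mathbb Z/P\mathbb Z$ and $v\in\{0,\dots,s-1\}$. Then $p$ has $d\ge n-2\log P\ge n/2\ge4P$
bits. For a prefix $\pi$, the circuit with flag $c$ is the following; $\res_0$ denotes $\result$.
\steps{
\item Write $e_j:=c\cdot[v=j]$ for $0\le j<s$, and $w_i:=[u=i]$ for $i\in\mathbb Z/P\mathbb Z$,
  onto clean wires.
\item For $j=1,\dots,s-1$: controlled on $e_j$, exchange $\res_0$ with a clean register $\res_j$.
\item For $\tau=0,\dots,P-1$, and for all $j$ in parallel: write $e_jw_{j+\tau}$ onto a clean
  wire, call $(\pi,j+\tau,j)$ with that control and target $\res_j$, and clear the wire.
\item Undo steps 2 and 1.
}
The parallel operations in step~3 are disjoint because $s\le P$. If $c=0$, no call is active. If
$c=1$, only the call to $(\pi,u,v)$ is active, and its target holds the state of $\result$.

To compute the $w_i$, set $w_0:=1$. Then, for $t=0,\dots,\log P-1$, exchange $w_i$ and $w_{i+2^t}$
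for all $i<2^t$, controlled on bit $t$ of $u$. This takes $P-1$ Fredkin gates. The $e_j$ are
computed likewise, starting from $e_0:=c$. Since $(s-1)m\le P$, steps 1 and~2 have $O(P)$ gates.
The circuit thus has $O(Ps)$ gates, depth $O(PD)$, and $2s+P+(s-1)m\le4P\le d$ clean ancillas.

Now apply Section~\ref{s:clean}. As $2^d=N/(Ps)$ and $d=O(P)$, we get $O(N)$ gates and depth
$O(DN/s)$. Since $s=\Omega(1+n/m)$, this is \eqref{eq:narrow}.

\subsubsection{The wide circuit}
Next we realize flagged access with flag $f$, two clean ancillas $c,c'$, and $B$ borrowed qubits.
Write $y=(h,l)$, where $l$ has $\lambda\ge1$ bits. The \textit{packet} $(c,c',h,\result)$ has
$m+n-\lambda+2$ qubits. Suppose that
\[
  B_\lambda:=2^\lambda(m+n-\lambda+2)\le B,
\]
and arrange borrowed qubits into $2^\lambda$ blocks shaped like the packet.

Let $\Sigma$ exchange the packet with block $l$. By Proposition~\ref{p:free}, this takes
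$O(B_\lambda)$ gates and depth $O(n+\log m)$. Let $R_j$ be the narrow circuit for the family
$(U^{(h,j)})_h$, with flag $c$ and ancilla $c'$. Let $R$ apply $R_j$ to block $j$, for all $j$ in
parallel.
\steps{
\item Apply $\Sigma R^{-1}\Sigma$.
\item Add $f$ to $c$.
\item Apply $\Sigma R\Sigma$.
\item Add $f$ to $c$.
}
Fix the value of $l$. Then $\Sigma R\Sigma$ is a tensor product: $R_l$ acts on the packet, $R_j$
acts on block $j$ for each $j\ne l$, and these factors use disjoint memory registers. Step~2
touches only $f$ and the packet. So the factors with $j\ne l$ cancel between steps 1 and~3,
whatever the blocks contain. On the packet, step~1 does nothing, because $c=c'=0$. Steps 2--4
apply $U^y$ if $f=1$, and nothing otherwise.

\subsubsection{Resource analysis}
By \eqref{eq:narrow}, the wide circuit has depth $O(n+\log m+DmN/B_\lambda)$. Note that
$B_\lambda\le B_{\lambda+1}\le2B_\lambda$, $B_0>m+n$, and $B_n=(m+2)N$. Take the largest
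$\lambda\in\{1,\dots,n\}$ with $B_\lambda\le B$. Then $\lambda=n$ or $B_\lambda>B/2$. If there is
no such $\lambda$, then $B=O(m+n)$, and we use the narrow circuit instead. In every case there are
$O(mN)$ gates, and the depth is
\begin{equation}\label{eq:wide}
  O\Bigl(n+\log m+D+\frac{DmN}{B+m+n}\Bigr).
\end{equation}
One more application of Section~\ref{s:clean}, with $d=\min(2,n)$, gives $S$ with one clean
ancilla within the same bounds.

Finally, we borrow from the memory. Let $K:=\sum_zk_z$, and let $z^*$ be the first address with
$\sum_{z\le z^*}k_z\ge K/2$. Write $S$ as a product of three access operations, which keep $U^z$
only for $z<z^*$, $z=z^*$ and $z>z^*$, respectively, and have the identity elsewhere. For the
middle one, write $[y=z^*]$ onto the clean ancilla, call $z^*$, and uncompute; this takes depth
$D+O(n)$. For each of the other two, use the circuit above with the unneeded calls deleted. At
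least $K/2$ memory qubits are then unused and can be borrowed. With $a$ ancillas in total, we can
thus take $B\ge a-1+K/2$ in \eqref{eq:wide}, so that $B+m+n\ge(n+m+K+a)/2$.

\subsection{The effect}
We have proved the following.

\begin{proposition}\label{p:one}
  Let $a\ge1$ and $W=n+m+\sum_zk_z+a$. There is a black-box circuit for $S$ with one clean
  ancilla and $a-1$ borrowed qubits whose depth is $O(n+\log m+D(1+mN/W))$. It calls each $z$ at
  most eight times and has $O(mN)$ further gates.
\end{proposition}

\section{Lower bounds}\label{s:lower}
In a circuit of depth $T$ without calls, the \textit{forward cone} of a set $F_0$ of wires is
defined as follows: $F_t$ consists of $F_{t-1}$ and all wires of those gates in layer $t$ that
touch $F_{t-1}$. Then $|F_t|\le2^t|F_0|$. After $t$ layers, the joint state of the wires outside
$F_t$ does not depend on which state was fed into $F_0$. The \textit{backward cone}
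$A_T\subseteq A_{T-1}\subseteq\cdots$ of a set $A_T$ is defined in the same way, starting from the
last layer.

\subsection{QRAM}
We use Nayak's bound~\cite{Nayak}: if $M$ bits are encoded in $q$ qubits, and any chosen bit can
be recovered with probability at least $p>1/2$, then $q\ge(1-H(p))M$. Here $H$ is the binary
entropy.

\begin{proposition}\label{p:lb-qram}
  Let $p>1/2$ and $\kappa:=1-H(p)$. Consider a circuit of depth $T$ on any number of wires.
  Suppose that for every table $\mu\in\{0,1\}^{N\times m}$ there is a state $\rho_\mu$ of the
  non-address wires with this property: for all $y$ and $i$, on input
  $\ket y\bra y\otimes\rho_\mu$, measuring $\result[i]$ at the end gives $\mu_{y,i}$ with
  probability at least $p$. Then
  \[ T\ \ge\ 2n+\log m-\log n-5+2\log\kappa . \]
\end{proposition}
\begin{proof}
  Let $F_t$ be the forward cone of $\address$ and $A_t$ the backward cone of $\result$. Delete
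  every gate of layer $t$ that does not touch $A_t$; this does not affect the output. Call a
  remaining gate of layer $t$ \textit{central} if it touches $F_{t-1}$, and \textit{early}
  otherwise.

  Layer $t$ has at most $\min(n2^{t-1},m2^{T-t})$ central gates. This minimum is at most the
  geometric mean $\Gamma:=(nm2^{T-1})^{1/2}$. Summing two geometric series, we find at most
  $4\Gamma$ central gates in total.

  An early gate touches no address wire, and no wire of a preceding central gate. So all early
  gates can be executed first. They turn $\rho_\mu$ into a state $\rho'_\mu$ that does not depend
  on $y$. Every result wire is touched by a central gate. Otherwise its outcome would be
  independent of $y$, which is impossible for a table with $\mu_{0,i}\ne\mu_{1,i}$.

  Restrict $\rho'_\mu$ to the at most $8\Gamma$ non-address wires touched by central gates. From
  this state one can recover any $\mu_{y,i}$ with probability at least $p$: prepare $\ket y$, run
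  the central gates, and measure. Nayak's bound gives $8\Gamma\ge\kappa mN$, that is,
  $2^{T+5}\ge\kappa^2mN^2/n$.
\end{proof}

\subsection{Black-box circuits}
\begin{proposition}\label{p:lb-once}
  A black-box circuit for $S$ that calls each $z$ exactly once, with any number of ancillas, has
  depth at least $D+\min\{N/2,\ 2n+2\log m-2\log n-6\}$.
\end{proposition}
\begin{proof}
  Let the depth be $T=D+E$. Say the call to $z$ starts after $t_z\in\{0,\dots,E\}$ layers, and let
  $w_{z,i}$ be its $i$th target wire. Let $V_t$ be the product of the first $t$ layers with all
  calls removed, and let $F_t$ be the forward cone of $\address$ in that circuit. Choosing all
  $U^z=\Id$ shows that $V_T\Psi=\Psi$ for every input $\Psi$ whose ancillas are zero.

  Now let one $U^z$ be a Hermitian unitary $\sigma$ on $\result$, and let the others be the
  identity. If $\Lambda_z(\sigma)$ denotes the resulting call, the circuit is
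  $V_TV_{t_z}^\dagger\Lambda_z(\sigma)V_{t_z}$. Hence, for inputs $\Psi$ with address $z$,
  \[
    \Lambda_z(\sigma)\,V_{t_z}\Psi=V_{t_z}\,\sigma\Psi .
  \]
  Taking $\sigma=-\Id$ shows that the control wire of the call is $\ket1$ in $V_{t_z}\Psi$. Next
  take for $\sigma$ the three Pauli operators on $\result[i]$, and compare expectation values. It
  follows that $w_{z,i}$ has the same reduced state in $V_{t_z}\Psi$ as $\result[i]$ has
  in~$\Psi$.

  Suppose that $t_z=t_{z'}=t$ for some $z\ne z'$, and that neither $w_{z,i}$ nor $w_{z',i}$ lies
  in $F_t$. These are distinct wires, and their joint state does not depend on the address. Feed
  an arbitrary pure state into $\result[i]$, and zero into the other non-address wires. After
  $V_t$, both wires carry that pure state, which contradicts the no-cloning theorem.

  So if $\nu_t$ calls start after $t$ layers, then $(\nu_t-1)m\le|F_t|\le n2^t$. The inverse
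  circuit is a black-box circuit for the family $((U^z)^{-1})_z$, in which these calls start after
  $E-t$ layers. Thus also $(\nu_t-1)m\le n2^{E-t}$. Summing over $t$,
  \[
    N\ \le\ E+1+\frac nm\sum_{t=0}^E\min(2^t,2^{E-t})\ \le\ E+1+\frac{3n}{m}\,2^{E/2}.
  \]
  If $E<N/2$, then $E+1\le N/2$, and therefore $2^{E/2}\ge mN/(6n)$.
\end{proof}

In particular, if $n\to\infty$ and $\log m\le N/8$, the optimal overhead with one call per address
is $(2+o(1))\log(mN)$. Some restriction on $m$ is needed here, because trying the addresses one
after the other takes a depth that depends only on $N$ and~$D$.

\begin{proposition}\label{p:lb-width}
  Every black-box circuit for $S$ on $W$ wires has depth $\Omega(n+D(1+mN/W))$. If $n\ge2$, it has
  at least one clean ancilla.
\end{proposition}
\begin{proof}
  Let $T$ be the depth. Every $z$ must be called, and a call occupies more than $m$ wires for $D$
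  layers. Hence $T\ge D$ and $TW\ge DmN$.

  Next, let every $U^z$ be $\pm\Id$, so that calls are one-qubit gates on their control wires.
  Feed in the uniform superposition of addresses. Changing any one sign changes the final state of
  $\address$. So every $z$ has a call whose control wire, at the time of the call, lies in the
  backward cone of $\address$. That cone contains fewer than $n2^{T+1}$ pairs of a wire and a
  time, whence $T\ge n-\log n-1$.

  The last claim follows from the standard determinant argument. Let $U^0=e^{i\theta}\Id$, and let
  all other $U^z$ be the identity. As an operator on $W$ qubits, a call to $0$ has determinant
  $\exp(\pm i\theta2^{W-1})$. So the determinant of the circuit is a constant times
  $\exp(i\theta\nu2^{W-1})$, for an integer $\nu$. Without clean ancillas, the circuit equals
  $S\otimes\Id$, which has determinant $\exp(i\theta2^{W-n})$. Equality for all $\theta$ forces
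  $\nu=2^{1-n}$, which is not an integer for $n\ge2$.
\end{proof}

\end{document}
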